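\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[The rank of inhomogeneous random matrices]{A SHORT PROOF OF THE RANK BOUND FOR INHOMOGENEOUS RANDOM MATRICES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an $n\times n$ matrix whose entries are independent, centered, of unit variance and uniformly subgaussian. Dai, Song and Wang showed that $\rank(A)\le n-k$ with probability at most $e^{-ckn}$ when $k$ is below a small multiple of $\sqrt n$. We give a short, self-contained proof that covers all $1\le k\le n$ and needs only a bound on the atoms of the entries. A parity argument shows that the probability can only increase when a row is replaced by a suitable mixture of a lazy vector and a Gaussian vector. Once every row has been replaced, a union bound finishes the proof. No earlier singularity estimate is used.
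\end{abstract}

\maketitle

\section{Introduction}

How likely is an $n\times n$ matrix $A$ with independent entries to be singular? For Rademacher entries, the first exponential estimate,
\[
 \PP(\det A=0)\le (0.999+o(1))^n,
\]
is due to Kahn, Koml\'os and Szemer\'edi \cite{KKS}. The base was lowered by Tao and Vu \cite{TV1,TV2} and by Bourgain, Vu and Wood \cite{BVW}, and Tikhomirov \cite{Tik} reached the optimal value $1/2$. Exponential bounds for other distributions follow from estimates of the smallest singular value. These were obtained by Rudelson and Vershynin \cite{RV} for i.i.d.\ subgaussian entries, and by Livshyts, Tikhomirov and Vershynin \cite{LTV} for inhomogeneous ones.

A larger loss of rank should be much less likely. For i.i.d.\ subgaussian entries, Rudelson \cite{Rud} proved that
\begin{equation}\label{eq:rank}
 \PP\left(\rank(A)\le n-k\right)\le e^{-ckn}
\end{equation}
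for $k\le c'\sqrt n$. Dai, Song and Wang \cite[Theorem 1.1]{DSW} allowed the entries to have different distributions, in the same range of $k$. Their proof works with almost orthogonal systems, randomized least common denominators and nets built by random rounding.

Hunter, Kwan, Sauermann and Sawhney \cite{HKSS} found a shorter route, which gives \eqref{eq:rank} for all $k\le n$ in the Rademacher case. Polavarapu \cite{Pol} extended it to independent entries whose atoms are bounded away from $1$, and this is the simplest earlier proof of the theorem of \cite{DSW} that we know. The argument of \cite{HKSS,Pol} has three parts:
\begin{enumerate}
 \item[(a)] a comparison with a lazy random vector for large $k$, which rests on Raikov's sumset inequality, compressions and the Brunn--Minkowski inequality;
 \item[(b)] a division of subspaces into thin and thick ones, with a weighted count of the thick ones;
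 \item[(c)] for bounded $k$, an exponential singularity theorem quoted from \cite{KKS} or from Hunter, Kwan and Sauermann \cite{HKS}.
\end{enumerate}
In this paper the comparison (a) is proved for every $k$ by reduction modulo $2$, and parts (b) and (c) are not needed.

To state the results, write $\|\xi\|_{\psi_2}=\inf\{t>0:\EE\exp(\xi^2/t^2)\le2\}$. The hypothesis of \cite{DSW} on each entry $\xi$ is
\begin{equation}\label{eq:subg}
 \EE\xi=0,\qquad \EE\xi^2=1,\qquad \|\xi\|_{\psi_2}\le K.
\end{equation}
Here is their theorem, with the restriction on $k$ removed as in \cite{Pol}.

\begin{theorem}\label{thm:main}
Suppose that the entries of the $n\times n$ matrix $A$ are independent and satisfy \eqref{eq:subg}. There is $c>0$, depending only on $K$, such that for all $1\le k\le n$,
\[
 \PP\left(\rank(A)\le n-k\right)\le\exp(-ckn).
\]
\end{theorem}

We use only one consequence of \eqref{eq:subg}. If $\xi'$ is an independent copy of $\xi$, then
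\begin{equation}\label{eq:p}
 \PP(\xi\ne\xi')\ge p
\end{equation}
for some $p=p(K)>0$. Under this condition we prove an explicit estimate.

\begin{theorem}\label{thm:explicit}
Let $0<p\le1$, and suppose that the entries of the real $n\times n$ matrix $A$ are independent and satisfy \eqref{eq:p}. Then for all $1\le k\le n$,
\[
 \PP\left(\rank(A)\le n-k\right)\le\binom nk\left(1-\frac{p^2}{100}\right)^{kn}.
\]
\end{theorem}

The proof has two ideas. First, to each row $X$ we attach a lazy vector $Y$, whose coordinates vanish with probability $1-\lambda$, such that
\[
 \PP(X\in V)\le(1-\lambda)^k\,\PP(Y\in V)
\]
for every subspace $V$ of codimension $k$. The factor $(1-\lambda)^k$ is the cost of $k$ parity conditions. Second, we read this factor as the bias of a coin. Replace $X$ by $Y$ with probability $(1-\lambda)^k$, and by a Gaussian vector otherwise. This cannot decrease the probability that the rank is at most $n-k$. When all rows have been replaced, only the lazy rows can be responsible for a loss of rank. Typically there are far fewer than $n$ of them, so the elementary bound of Odlyzko \cite{Odl} is enough.

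\begin{remark}
Fourier comparison with a lazy vector comes from \cite{KKS}, which builds on work of Hal\'asz, and from \cite{TV1}. A gain exponential in the codimension is the key idea of \cite[Proposition 2.1]{HKSS}. Our Proposition \ref{prop:lazy} is a version of that result and of \cite[Proposition 4.1]{Pol}. Collecting the gain one row at a time is in the spirit of the inductive argument of \cite{HKS} and of Lindeberg's replacement method, and splitting into residue classes is familiar from the study of sums of dilates. The parity proof of the comparison and the replacement by a lazy--Gaussian mixture are, to our knowledge, new.
\end{remark}

\begin{remark}
The paper \cite{DSW} also contains a deviation inequality for intermediate singular values \cite[Theorem 1.2]{DSW}. We treat only the rank theorem and do not reprove that inequality.
\end{remark}

Section 2 proves three standard lemmas, and Section 3 proves the comparison with lazy vectors. Theorem \ref{thm:explicit} is proved in Section 4, and Theorem \ref{thm:main} is deduced from it in Section 5.

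\section{Preliminaries}

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$, and $e_1,\dots,e_n$ is the standard basis of $\R^n$. Subspaces are linear, and $P_E$ is the orthogonal projection onto a subspace $E$. The coordinatewise product of two vectors is $x\star y=(x_1y_1,\dots,x_ny_n)$. For a random variable $\xi$ we put $\bar\xi=\xi-\xi'$, with $\xi'$ an independent copy. We say that $\xi$ has \emph{atoms at most $b$} if $\PP(\xi=x)\le b$ for every $x$. The characteristic function of a random vector $U$ is $\phi_U(\theta)=\EE e^{\mathrm i\langle\theta,U\rangle}$.

\subsection{Odlyzko's bound}
We need the observation of Odlyzko \cite{Odl} over two fields.

\begin{lemma}\label{lem:odl}
Let $\mathbb F$ be $\R$ or $\mathbb F_2$, and let $w_1,\dots,w_n$ span a vector space of dimension $d$ over $\mathbb F$. If $\xi_1,\dots,\xi_n$ are independent $\mathbb F$-valued random variables with atoms at most $b$, then
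\[
 \PP\Big(\sum_{j=1}^n\xi_jw_j=0\Big)\le b^d.
\]
In particular, $\PP((\xi_1,\dots,\xi_n)\in V)\le b^d$ for every subspace $V\subset\mathbb F^n$ of codimension $d$.
\end{lemma}

\begin{proof}
Choose $d$ of the $w_j$ forming a basis, and condition on the coefficients of the others. The equation then prescribes the value of each of the $d$ remaining coefficients. For the last claim, let $w_j$ be the image of $e_j$ in $\mathbb F^n/V$.
\end{proof}

\subsection{Comparison of characteristic functions}
The next lemma is the usual Fourier comparison. The same Gaussian smoothing argument appears, for instance, in \cite[Section 2.2]{LYY}.

\begin{lemma}\label{lem:fourier}
Let $U,W$ be random vectors in $\R^n$ such that $\phi_W$ is real and $|\phi_U|\le\phi_W$ everywhere. Then for every subspace $V\subset\R^n$ and every $u\in\R^n$,
\[
 \PP(U\in u+V)\le\PP(W\in V).
\]
\end{lemma}

\begin{proof}
Let $G$ be a standard Gaussian vector in $V^\perp$. For fixed $x$, the quantity $\EE e^{\mathrm it\langle G,x\rangle}=\exp(-t^2\|P_{V^\perp}x\|_2^2/2)$ tends to $\mathbf 1_{\{x\in V\}}$ as $t\to\infty$. By Fubini's theorem and bounded convergence,
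\[
 \PP(U\in u+V)=\lim_{t\to\infty}\EE\big[e^{-\mathrm it\langle G,u\rangle}\phi_U(tG)\big]
 \le\lim_{t\to\infty}\EE\,\phi_W(tG)=\PP(W\in V).\qedhere
\]
\end{proof}

\subsection{Subgaussian variables}
The following Paley--Zygmund type estimate is our only use of moments; compare \cite[Section 2.4]{DSW}.

\begin{lemma}\label{lem:subg}
Condition \eqref{eq:subg} implies \eqref{eq:p} with $p=2/(2K^4+3)$.
\end{lemma}

\begin{proof}
Since $e^x\ge1+x^2/2$ for $x\ge0$, we have $\EE\xi^4\le2K^4$. Hence $\EE\bar\xi^{\,4}=2\EE\xi^4+6\le4K^4+6$. By the Cauchy--Schwarz inequality,
$4=(\EE\bar\xi^{\,2})^2\le(4K^4+6)\,\PP(\bar\xi\ne0)$.
\end{proof}

\section{Lazy vectors}

From now on we fix
\[
 \lambda=p/10.
\]
Let $X=(\xi_1,\dots,\xi_n)$ have independent real coordinates satisfying \eqref{eq:p}. Take random vectors $D,\eta,\zeta\in\R^n$ whose $3n$ coordinates are independent, with the following laws. The variable $D_j$ is distributed as $\bar\xi_j$ conditioned on $\bar\xi_j\ne0$. Each of $\eta_j$ and $\zeta_j$ equals $0$ with probability $1-\lambda$, and equals $1$ and $-1$ with probability $\lambda/2$ each. We call
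\[
 Y=\eta\star D
\]
a \emph{lazy version} of $X$. Its law depends only on $p$ and the law of $X$.

\begin{proposition}\label{prop:lazy}
For every subspace $V\subset\R^n$ of codimension $k$,
\begin{align}
 \PP(X\in V)&\le(1-\lambda)^k\,\PP(Y\in V),\label{eq:compare}\\
 \PP(Y\in V)&\le(1-\lambda)^k.\label{eq:lazyodl}
\end{align}
\end{proposition}

We pass from $X$ to $Y$ through the intermediate vector $(\zeta+2\eta)\star D$. The subspace $V$ is fixed for the rest of the section.

\subsection{The intermediate vector}

\begin{lemma}\label{lem:split}
We have $\PP(X\in V)\le\PP\big((\zeta+2\eta)\star D\in V\big)$.
\end{lemma}

\begin{proof}
Both $\eta_j$ and $\zeta_j$ have characteristic function $g(x)=1-\lambda(1-\cos x)$. Since $1-\cos2x\le4(1-\cos x)$,
\[
 g(x)g(2x)\ge1-\lambda(1-\cos x)-\lambda(1-\cos 2x)\ge1-5\lambda(1-\cos x).
\]
Also $|\phi_{\xi_j}(t)|^2=\EE\cos(t\bar\xi_j)$ and $\PP(\bar\xi_j\neq0)\ge10\lambda$. Therefore, for all $t\in\R$,
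\begin{align*}
 |\phi_{\xi_j}(t)|\le\frac{1+|\phi_{\xi_j}(t)|^2}{2}
 &=1-\tfrac12\,\EE\big(1-\cos(t\bar\xi_j)\big)\\
 &\le1-5\lambda\,\EE\big(1-\cos(tD_j)\big)
 \le\EE\,g(tD_j)g(2tD_j).
\end{align*}
The last expression is the characteristic function of $(\zeta_j+2\eta_j)D_j$. Multiply over the coordinates and apply Lemma \ref{lem:fourier}.
\end{proof}

\subsection{Reduction modulo two}

\begin{lemma}\label{lem:parity}
If $a\in\R^n$ has no zero coordinate, then
\[
 \PP\big((\zeta+2\eta)\star a\in V\big)\le(1-\lambda)^k\,\PP(\eta\star a\in V).
\]
\end{lemma}

\begin{proof}
The vectors $w_j=a_jP_{V^\perp}e_j$ span $V^\perp$. The additive group $\Gamma$ that they generate need not be discrete, but it is finitely generated and torsion-free, so it is isomorphic to some $\mathbb Z^d$. A basis of $\Gamma$ spans $V^\perp$ over $\R$, so $d\ge k$. The images of the $w_j$ span $\Gamma/2\Gamma\cong\mathbb F_2^d$.

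The event $(\zeta+2\eta)\star a\in V$ says that $\sum_j\zeta_jw_j=-2\sum_j\eta_jw_j$. It therefore requires
\begin{equation}\label{eq:even}
 \sum_{j=1}^n\zeta_jw_j\in2\Gamma.
\end{equation}
This condition involves $\zeta$ alone. The residues of the $\zeta_j$ modulo $2$ have atoms at most $1-\lambda$. By Lemma \ref{lem:odl} over $\mathbb F_2$, the probability of \eqref{eq:even} is at most $(1-\lambda)^d\le(1-\lambda)^k$.

Now fix any value of $\zeta$ satisfying \eqref{eq:even}. Since $g\ge0$, the characteristic function of $\eta\star a$ is nonnegative. Lemma \ref{lem:fourier} with $U=W=\eta\star a$ shows that the conditional probability of our event is
\[
 \PP_\eta\big(\eta\star a\in-\tfrac12\,\zeta\star a+V\big)\le\PP(\eta\star a\in V).
\]
Multiplying the two bounds proves the lemma.
\end{proof}

\subsection{The proof of Proposition \ref{prop:lazy}}
Condition on $D$, apply Lemma \ref{lem:parity} with $a=D$, and average over $D$. Together with Lemma \ref{lem:split}, this gives \eqref{eq:compare}. The coordinates of $Y$ are independent and vanish with probability exactly $1-\lambda\ge1/2$, so they have atoms at most $1-\lambda$. Thus \eqref{eq:lazyodl} follows from Lemma \ref{lem:odl}. \qed

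\section{The proof of Theorem \ref{thm:explicit}}

\begin{proof}
Put $q=(1-\lambda)^k$, and let $X_1,\dots,X_n$ be the rows of $A$. For each $i$, let $Y_i$ be a lazy version of $X_i$ and let $G_i$ be a standard Gaussian vector in $\R^n$. Let $J\subset[n]$ contain each index independently with probability $1-q$. We take all these objects to be mutually independent, and define the independent vectors
\[
 Z_i=\begin{cases}G_i,&i\in J,\\ Y_i,&i\notin J.\end{cases}
\]
By \eqref{eq:compare}, every subspace $V$ of codimension $k$ satisfies
\begin{equation}\label{eq:dom}
 \PP(X_i\in V)\le q\,\PP(Y_i\in V)\le\PP(Z_i\in V).
\end{equation}

\emph{Replacing the rows.}
Let $A_i$ be the matrix with rows $Z_1,\dots,Z_i,X_{i+1},\dots,X_n$, so that $A_0=A$. Condition on the $n-1$ rows shared by $A_{i-1}$ and $A_i$, and let $V$ be their span. Both $X_i$ and $Z_i$ are independent of these rows. If $\dim V<n-k$, both matrices have rank at most $n-k$. If $\dim V>n-k$, neither does. If $\dim V=n-k$, each has rank at most $n-k$ exactly when its $i$-th row lies in $V$, and \eqref{eq:dom} applies. So $\PP(\rank(A_i)\le n-k)$ is nondecreasing in $i$, and
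\begin{equation}\label{eq:replace}
 \PP(\rank(A)\le n-k)\le\PP(\rank(A_n)\le n-k).
\end{equation}

\emph{The rank after replacement.}
Condition on $J$. Expose the rows of $A_n$ one by one, first the lazy rows and then the Gaussian ones. Call a row \emph{redundant} if it lies in the span of the rows exposed before it. There are exactly $n-\rank(A_n)$ redundant rows. Almost surely no Gaussian row is redundant, since a proper subspace has Gaussian measure zero.

A lazy row is preceded by fewer than $n-|J|$ rows, so their span has codimension at least $|J|$. By \eqref{eq:lazyodl}, the row is redundant with probability at most $(1-\lambda)^{|J|}$, conditionally on the preceding rows. Hence any $k$ given lazy rows are all redundant with probability at most $(1-\lambda)^{k|J|}=q^{|J|}$. Taking a union bound and then averaging over $J$, we get
\begin{equation}\label{eq:final}
 \PP(\rank(A_n)\le n-k)\le\binom nk\EE\,q^{|J|}=\binom nk\big(q+(1-q)q\big)^n.
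\end{equation}
By Bernoulli's inequality, $2-q\le1+k\lambda\le(1+\lambda)^k$. Therefore
\[
 q+(1-q)q=q(2-q)\le(1-\lambda^2)^k.
\]
Since $\lambda=p/10$, the theorem follows from \eqref{eq:replace} and \eqref{eq:final}.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

\begin{proof}
By Lemma \ref{lem:subg}, the entries satisfy \eqref{eq:p} with $p=p(K)$. It remains to absorb the binomial coefficient. Choose $n_0=n_0(p)$ such that $n\le e^{\lambda^2n/2}$ for all $n\ge n_0$. For these $n$, Theorem \ref{thm:explicit} gives
\[
 \PP(\rank(A)\le n-k)\le\big(ne^{-\lambda^2n}\big)^k\le e^{-\lambda^2kn/2}.
\]

Let $n<n_0$. Each entry $\xi$ satisfies $\PP(\xi=x)^2\le\PP(\xi=\xi')\le1-p$ for all $x$, so it has atoms at most $1-p/2$. By Lemma \ref{lem:odl}, each row of $A$ avoids the span of the earlier rows with conditional probability at least $p/2$. As $kn\le n_0^2$,
\[
 \PP(\rank(A)\le n-k)\le1-(p/2)^{n_0}\le\exp\big(-(p/2)^{n_0}n_0^{-2}\,kn\big).
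\]
The theorem holds with $c=\min\{\lambda^2/2,\ (p/2)^{n_0}n_0^{-2}\}$.
\end{proof}

\begin{remark}
Entries with atoms at most $b<1$ satisfy \eqref{eq:p} with $p=1-b$. The same argument therefore proves \cite[Theorem 1.1]{Pol}, and with it \cite[Theorem 1.1]{HKSS}. For Rademacher entries and $k=1$, Theorem \ref{thm:explicit} gives $\PP(\det A=0)\le n\,(0.9975)^n$, which recovers the exponential bound of \cite{KKS}.
\end{remark}

\end{document}
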